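\documentclass{article}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\renewcommand{\P}{\mathbb P}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\Test{\mathsf{Test}}
\def\Search{\mathsf{Search}}

\title{Solving the noisy min-max game on trees in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players take turns moving a token down the $d$-ary tree for $n$ rounds, one maximizing and the other minimizing the sum of i.i.d.\ cookies on the edges it crosses.
For every $d\ge2$ and every cookie law with a bounded density and a finite mean, we show that the exact value $V_n$ and the entire optimal line of play can be found, with high probability, in time polynomial in $n$.
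An algorithm that never errs must read exponentially many cookies.
We also show that $V_n$, minus a linear term, converges almost surely, with expected error of exact order $1/n$.
This answers a question of Angel, Ray and Spinka on uniform and Gaussian cookies.
The proofs rest on the fact that the vertices which are pivotal for the outcome form a critical branching process.
\end{abstract}

\section{Introduction}

Fix $d\ge2$, and give each edge of the rooted $d$-ary tree $\T_d$ an independent \textbf{cookie} with law $\mu$.
A token starts at the root.
A maximizer and a minimizer, who both see all the cookies, take turns pushing it to a child, with the maximizer going first.
After $n$ turns each, the minimizer pays the maximizer the sum of the cookies on the path of the token.
Let $V_n$ be the \textbf{value} of this game.
This is the noisy min-max game studied by Angel, Ray and Spinka \cite{ARS}, known in the literature on game search as the incremental model.
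We assume throughout that
\begin{center}
\emph{$\mu$ has a bounded density and a finite mean.}
\end{center}
Almost surely there are no ties, so optimal play follows a unique path of length $2n$, the \textbf{optimal line}.

The game has $d^{2n}$ final positions, and alpha-beta search needs exponential time to solve it.
Our main result is that polynomially many cookies suffice, and that they can be located efficiently.

\begin{thm}\label{thm:exact}
There are a constant $C=C(d,\mu)$ and a deterministic algorithm which, given $n\ge1$ and $\delta\in(0,\frac12]$, stops within $(n/\delta)^C$ steps and, with probability at least $1-\delta$, outputs the optimal line and the exact value $V_n$.
\end{thm}

A step consists of reading a cookie, moving along an edge, or performing one arithmetic operation or comparison on real numbers.
The probability is over the cookies.

Behind this is a precise description of how the value depends on distant cookies.
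It was asked in \cite[Problem 6.8]{ARS} whether $V_n$ converges in law, or even almost surely, for uniform or Gaussian cookies and large $d$.
The answer is positive for all $d\ge2$, and we determine the rate.

\begin{thm}\label{thm:conv}
There is $\gamma=\gamma(d,\mu)\in\R$, equal to $0$ if $\mu$ is symmetric, such that $V_n-2\gamma n$ converges almost surely to a random variable $V_\infty$.
Moreover, for some $c,C>0$ and all $n\ge1$,
\[ \frac cn\le \E|V_n-2\gamma n-V_\infty|\le\frac Cn . \]
\end{thm}

Thus a full search to a fixed depth needs time $e^{\Theta(1/\eps)}$ to approximate $V_\infty$ within $\eps$.
A selective search is exponentially faster.

\begin{thm}\label{thm:approx}
There are a constant $C=C(d,\mu)$ and a deterministic algorithm which, given $1\le n\le\infty$ and $\eps\in(0,\frac12]$, stops within $\eps^{-C}$ steps and outputs a number $Z$ with $\P(|Z-V_n|>\eps)\le\eps$.
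\end{thm}

Both algorithms depend on $\mu$ only through $\gamma$ and a few integer constants.
Our last result shows that a chance of error is necessary in Theorem~\ref{thm:exact}, and that any algorithm as in Theorem~\ref{thm:approx} has to reach depth of order $1/\eps$.

\begin{thm}\label{thm:lower}
There is $c=c(d,\mu)>0$ such that the following hold for all $n\ge1$.
\begin{enumerate}[nosep,label=(\roman*)]
\item An algorithm that outputs $V_n$ with probability one almost surely reads at least $d^{\lfloor cn\rfloor}$ cookies.
\item If $Z$ is a function of the cookies in the first $2n$ levels, then $\E\min\{|Z-V_\infty|,1\}\ge c/n$.
\end{enumerate}
\end{thm}

\subsection{Background}

Random game trees were introduced in order to measure the cost of solving a game.
Knuth and Moore \cite{KM} showed that certifying a minimax value requires about the square root of the number of leaves, and Theorem~\ref{thm:lower}(i) is an adaptation of their argument.
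For i.i.d.\ leaf values, Pearl \cite{P80,P82} found the exponential growth rate of the cost of alpha-beta, and by a result of Tarsi \cite{Tarsi} no error-free algorithm has a better rate.
On worst-case inputs the cost remains exponential when errors are allowed \cite{Santha}.

In real games, nearby positions have similar values.
Payoffs that accumulate along the edges were proposed to capture this \cite{Newborn,Nau}, and such trees are a standard benchmark for search algorithms \cite{SN,KS}.
Devroye and Kamoun \cite{DK} proved a law of large numbers for $V_n$.
Sire \cite{Sire} found, numerically and heuristically, that for Bernoulli cookies the law of $V_n$ forms a travelling wave.
For uniform $\pm1$ cookies, Angel, Ray and Spinka \cite{ARS} proved tightness for $d\ge2$, convergence in law for $d\ge3$, and almost-sure convergence for $d\ge15$.
We know of no earlier subexponential algorithm for a continuous cookie law.

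The one-player problem, of finding a path with nearly maximal sum by reading edge values, goes back to Karp and Pearl \cite{KP}.
Pemantle \cite{Pem} proved that for Bernoulli$(p)$ values on the binary tree, with $p<\frac12$, coming within $\eps n$ of the optimum takes at least $n\exp(c\eps^{-1/2})$ steps for large $n$.
Theorems~\ref{thm:exact} and~\ref{thm:approx} show that there is no such barrier for the two-player games considered here.

Our algorithm combines ideas from game programming.
It reduces evaluation to threshold tests, as in Pearl's SCOUT \cite{P80}.
It discards moves on the evidence of shallower tests with shifted thresholds, as in Buro's ProbCut and Multi-ProbCut \cite{Buro1,Buro2}.
It follows a move once all the alternatives have been discarded, in the spirit of singular extensions \cite{ACH}.
Our contribution is a schedule of depths and margins for which both the error and the cost can be controlled.

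In the terminology of Aldous and Bandyopadhyay \cite{AB}, Theorem~\ref{thm:conv} implies that the limiting recursive tree process is endogenous.
Linearized criteria for endogeny appear in \cite{Warren,MS}, and our model lies at the critical point of such a criterion.
Convergence in law to a travelling wave is a familiar property of bistable equations; see \cite{Lui,Chen,FZ}.
The methods of Section~\ref{sec:law} are adapted from that theory.
We give a full proof because we need an exponential rate for a two-step recursion with an arbitrary bounded density.

\subsection{Notation and formal definitions}

Let $\rho$ be the root, $|v|$ the height of $v$, and $N(v)$ the set of its children.
A vertex is even or odd according to its height.
Let $X_v$ be the cookie on the edge from $v$ to its parent.
The cookies \emph{below} $v$ are the $X_u$ for strict descendants $u$ of $v$.
Set $V_n(v)=0$ if $|v|=2n$, and for $|v|<2n$ set
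\begin{equation}\label{eq:rec}
V_n(v)=\begin{cases}\max_{u\in N(v)}(X_u+V_n(u))&v\text{ even},\\ \min_{u\in N(v)}(X_u+V_n(u))&v\text{ odd}.\end{cases}
\end{equation}
Then $V_n=V_n(\rho)$.
Let $M$ bound the density of $\mu$.
Each $X_u+V_n(u)$ has density at most $M$, so $V_n(v)$ has density at most $dM$ when $|v|<2n$.

Write $X$ for a generic cookie and $\mu*g(x)=\E g(x-X)$.
As in \cite{ARS}, a max step, a min step and a full round act on cumulative distribution functions (CDFs) by
\[ \Phi G=(\mu*G)^d,\qquad \Phi'G=1-(1-\mu*G)^d,\qquad \Psi=\Phi\circ\Phi' . \]
These maps are defined on all measurable $G\colon\R\to[0,1]$.
They are monotone, commute with translations, and respect pointwise limits.
We write $\|\cdot\|$ for the supremum norm and the associated operator norm.
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $\mu$ and may change from line to line.

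\subsection{Outline of the proofs}

Whether $V_n>x$ is decided by a Boolean formula on the tree.
A change at a vertex reaches the root only if all the siblings along the way are neutral, so errors propagate according to the derivative of $\Psi$.
In Section~\ref{sec:law} we show that the law of $V_n$ converges exponentially fast to a travelling wave.
By translation invariance, the density of the wave is a positive eigenfunction of the derivative, with eigenvalue one.
The pivotal vertices therefore form a critical branching process.

In Section~\ref{sec:as} we deduce that errors are amplified by at most a constant factor, however deep they occur.
If we also allow a margin $s$, then errors at depth $\ell$ are damped by $e^{-cs\ell}$.
This gives the convergence in Theorem~\ref{thm:conv}.

Criticality suggests that only boundedly many vertices per level need to be explored on average.
The difficulty is that recognizing them means evaluating their siblings, which is the original problem again.
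In Section~\ref{sec:alg} we construct a test with precision $2^{-k}$ and confidence $m$, which screens moves using tests of lower precision and \emph{higher} confidence.
Two features keep the cost of this recursion polynomial.
First, a move is screened only as long as one of its siblings is also undecided.
This gains a small factor, from an independent subtree, in both the cost and the error.
Second, the confidence required of the screening decreases with depth.
The damping makes this safe, and the savings outweigh the growth of the search tree.

The lower bounds are proved in Section~\ref{sec:lower}.

\section{Convergence in law}\label{sec:law}

This section is devoted to the following statement.

\begin{prop}\label{prop:wave}
There are $\gamma\in\R$ and a CDF $F$ such that $\Psi F=F(\cdot-2\gamma)$ and, for all $n$,
\[ \sup_x|\P(V_n-2\gamma n\le x)-F(x)|\le Ce^{-cn},\qquad \E|V_n-2\gamma n|\le C . \]
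The CDF $F$ has a continuous, strictly positive density $f$, which tends to $0$ at $\pm\infty$.
If $\mu$ is symmetric, then $\gamma=0$.
\end{prop}

We compare two initial conditions by interpolating between them.
Fix CDFs $G$ and $H$, and put
\[ F_n=F_n^t:=\Psi^n\big((1-t)G+tH\big),\qquad t\in[0,1]. \]
In the next three lemmas, constants may depend on $G$ and $H$, but all statements are uniform in $t$.

For $n\ge1$, the CDF $\Phi'F_{n-1}$ has a density $g\le dM$, so $F_n$ has the density
\[ f_n=d(\mu*\Phi'F_{n-1})^{d-1}\,\mu*g\le dM. \]
Since translation is continuous in $L^1$, the functions $f_n$ are uniformly equicontinuous.

\subsection{Tightness}

Without cookies, one round maps a CDF $K$ to $\phi(K)$, where $\phi(p)=(1-(1-p)^d)^d$.
The function $p\phi'(p)/\phi(p)=d^2/\sum_{i=0}^{d-1}(1-p)^{-i}$ decreases strictly from $d$ to $0$, so $\log(\phi(p)/p)$ is strictly concave in $\log p$.
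It follows that $\phi$ has a unique fixed point $\xi\in(0,1)$, that $\lambda:=\phi'(\xi)>1$, and that the iterates $\phi^m(p)$ decrease to $0$ for $p<\xi$ and increase to $1$ for $p>\xi$.

If, with probability at least $1-\eta$, all paths of length $2m$ from the root have cookie sum at most $R$, then comparison with the game without cookies gives $\Psi^mK(x+R)\ge\phi^m(K(x))-\eta$.
There is a symmetric bound in the other direction.
Hence for every $m$ and $\eta>0$ there is $R$ such that, for all CDFs $K$ and all $x$,
\begin{equation}\label{eq:compare}
\Psi^mK(x+R)\ge\phi^m(K(x))-\eta,\qquad \Psi^mK(x-R)\le\phi^m(K(x))+\eta .
\end{equation}
For $n\ge1$, let $z_n$ be the least solution of $F_n(z)=\xi$, and let $I_n(R)=[z_n-R,z_n+R]$.

\begin{lemma}\label{lem:tight}
The CDFs $F_n(z_n+\cdot)$ form a tight family, and $|z_{n+1}-z_n|\le C$.
\end{lemma}

\begin{proof}
Choose $m$ with $\lambda^m\ge8$, and let $y$ be a median of $\mu^{*2m}$.
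The derivative of $\Psi^m$ at the constant function $\xi$ is $g\mapsto\lambda^m\mu^{*2m}*g$.
So we may fix $\eps>0$ with $\xi\pm2\eps\in(0,1)$ and
\[ \Psi^m(\xi+\eps\1_{[0,\infty)})(y)\ge\xi+2\eps,\qquad \Psi^m(\xi-\eps\1_{(-\infty,0]})(y)\le\xi-2\eps . \]
Since $\Psi$ is monotone and respects pointwise limits, there are $\eta\in(0,\eps)$ and $R_0$ such that for every CDF $K$,
\begin{equation}\label{eq:invade}
\begin{aligned}
K(0)\ge\xi+\eps,\quad K(-R_0)\ge\xi-\eta&\quad\Longrightarrow\quad\Psi^mK(y)\ge\xi+\eps,\\
K(0)\le\xi-\eps,\quad K(R_0)\le\xi+\eta&\quad\Longrightarrow\quad\Psi^mK(y)\le\xi-\eps .
\end{aligned}
\end{equation}
Say that $[a,b]$ \emph{straddles} $F_n$ if $F_n(a)\le\xi-\eps$ and $F_n(b)\ge\xi+\eps$.
Such an interval contains $z_n$.
Take a shortest one, and let $D_n=b-a$.
By \eqref{eq:compare}, the interval $[a-C,b+C]$ straddles $F_{n+1}$.

Suppose that $D_n\ge2R_0$, and let $z=(a+b)/2$.
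If $|F_n(z)-\xi|\le\eta$, then $[a+y,b+y]$ straddles $F_{n+m}$ by \eqref{eq:invade}, so $D_{n+m}\le D_n$.
Otherwise $F_n$ passes from below $\xi-\eta$ to above $\xi+\eta$ on one half of $[a,b]$.
Then \eqref{eq:compare} gives $D_{n+m'}\le D_n/2+C$ for a constant $m'$.
Thus $D_n$ has bounded upward increments, and whenever it is large it returns to at most its current value in bounded time.
Therefore $D_n\le D$ for a constant $D$.
This also gives $|z_{n+1}-z_n|\le C$.

Finally, given $\delta>0$, apply \eqref{eq:compare} to $F_n$ at the points $z_n\pm D$.
We get $j$ and $R$ such that $F_{n+j}$ gives mass at least $1-\delta$ to $I_n(D+R)$ for all $n\ge1$.
Since $|z_{n+j}-z_n|\le Cj$, and $F_1,\dots,F_j$ are tight by \eqref{eq:compare}, the lemma follows.
\end{proof}

By tightness and equicontinuity, $f_n(z_n+x)\to0$ as $|x|\to\infty$, uniformly in $n$.

\subsection{The linearized recursion}

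The derivative of $\Psi$ at $F_n$ is the positive operator
\[ L_ng=A_n\cdot\mu*(B_n\cdot\mu*g),\qquad A_n=d(\mu*\Phi'F_n)^{d-1},\quad B_n=d(1-\mu*F_n)^{d-1}. \]
We have $\|L_n\|\le d^2$, and $L_nf_n=f_{n+1}$ for $n\ge1$.
Write $L_{n,m}=L_{n+m-1}\cdots L_n$.

\begin{lemma}\label{lem:positive}
For every $R$ there are $m\ge2$, $n_0$ and $\kappa>0$ such that for all $n\ge n_0$,
\begin{enumerate}[nosep,label=(\roman*)]
\item $f_n\ge\kappa$ on $I_n(R)$;
\item $L_{n,m}g\ge\kappa\int_{I_n(R)}g$ on $I_{n+m}(R)$, for every bounded $g\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $R$, we may assume that $F_n$ gives mass at least $\frac12$ to $I_n(R)$.
Let $\psi_m$ be the continuous density of $\mu^{*2m}$.
We first show that for some $m\ge2$ and $\kappa'>0$,
\begin{equation}\label{eq:psi}
\psi_m\ge\kappa'\quad\text{on}\quad z_{n+m}-z_n+[-2R,2R],\qquad\text{for all }n\ge1.
\end{equation}

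Let $\alpha<\beta$ be the infimum and supremum of the support of $\mu$.
If $\beta<\infty$, choose $\theta>0$ with $d\,\E e^{\theta(X-\beta)}\le e^{-2}$.
By a Chernoff bound, all paths of length $2m$ have sum at most $2m(\beta-1/\theta)$ with probability at least $1-e^{-2m}$.
The comparison preceding \eqref{eq:compare} then gives $z_{n+m}\le z_n+D+2m(\beta-1/\theta)$ for large $m$.
If $\beta=\infty$, we simply use $z_{n+m}\le z_n+Cm$.
The same reasoning applies to $\alpha$.
So there is a compact interval $J\subset(2\alpha,2\beta)$ such that the interval in \eqref{eq:psi} lies in $mJ$ for all large $m$ and all $n$.

The open set $\{\psi_1>0\}$ contains intervals $[a,a+\tau]$ and $[b,b+\tau]$ with $\tau>0$ and $J\subset[a,b]$.
Thus $\psi_m>0$ on $ia+(m-i)b+[0,m\tau]$ for $0\le i\le m$.
These intervals cover $mJ$ once $m\tau\ge b-a$, which proves \eqref{eq:psi}.

We claim that $f_{n+m}$ is bounded below on $I_{n+m}(R)$.
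If not, then along some sequence of pairs $(t,n)$, the CDFs $F_n(z_n+\cdot)$ converge to a Lipschitz CDF $K$, and by equicontinuity the density of $\Psi^mK$ vanishes at a point $x$ with $\psi_m\ge\kappa'$ on $[x-R,x+R]$.
Now, if a CDF has a continuous density, then applying $p\mapsto p^d$ or $p\mapsto1-(1-p)^d$ to it does not change the set where the density is positive.
Also, for $g\ge0$, the set $\{\mu*g>0\}$ depends only on $\{g>0\}$.
Hence the density of $\mu^{*2m}*K$ vanishes at $x$.
But this density equals $\int\psi_m(x-y)\,dK(y)\ge\kappa'/2$, a contradiction.
This proves (i).

Since (i) holds for every $R$, both $F_n$ and $1-F_n$ are bounded below on $I_n(R')$ for any fixed $R'$ and large $n$.
The same is then true of $A_n$ and $B_n$.
Let $\mu_T$ be the restriction of $\mu$ to $[-T,T]$.
The density of $\mu_T^{*2m}$ is within $2mM\,\P(|X|>T)$ of $\psi_m$, and we choose $T$ to make this at most $\kappa'/2$.
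Replace each of the $2m$ convolutions in $L_{n,m}g$ by convolution with $\mu_T$, keeping the coefficients unchanged.
At a point of $I_{n+m}(R)$, the coefficients are then evaluated only within bounded distance of $z_n$.
Together with \eqref{eq:psi}, this gives (ii).
\end{proof}

The next proof is a linear form of the squeezing technique of \cite{Chen}.

\begin{lemma}\label{lem:gap}
For every bounded $g$ there is $\alpha\in\R$ such that $\|L_{0,n}g-\alpha f_n\|\le Ce^{-cn}\|g\|$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By tightness, $L_n1=A_n\cdot\mu*B_n$ is at most $\frac12$ outside a bounded neighborhood of $z_n$.
By Lemma~\ref{lem:positive}(i), there is a constant $K$ with $L_n1\le\frac12+Kf_{n+1}$ for large $n$.
Iterating,
\begin{equation}\label{eq:L1}
L_{n,m}1\le2^{-m}+2Kf_{n+m}.
\end{equation}
Choose $R$ so that $\int_{I_n(R)}f_n\ge\frac12$ and $f_n\le1/(16K)$ outside $I_n(R)$.
Take $m$ from Lemma~\ref{lem:positive}, and let $n$ be large.
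Consider the seminorm
\[ N_n(g)=\inf\{b-a+8K\eta:\ a\le b,\ \eta\ge0,\ af_n-\eta\le g\le bf_n+\eta\}, \]
which vanishes on $f_n$.
Given admissible $a,b,\eta$, write $g=af_n+(b-a)g_1+g_2$ with $0\le g_1\le f_n$ and $|g_2|\le\eta$.
By \eqref{eq:L1}, $N_{n+m}(L_{n,m}g_2)\le6K\eta$.

One of $g_1$ and $f_n-g_1$, call it $g_3$, has integral at least $\frac14$ over $I_n(R)$.
By Lemma~\ref{lem:positive}(ii), there is a constant $\theta\in(0,1)$ with $L_{n,m}g_3\ge\theta f_{n+m}$ on $I_{n+m}(R)$.
Hence on all of $\R$,
\[ \theta f_{n+m}-\frac{\theta}{16K}\le L_{n,m}g_3\le f_{n+m}, \]
so that $N_{n+m}(L_{n,m}g_1)=N_{n+m}(L_{n,m}g_3)\le1-\theta/2$.
We conclude that
\[ N_{n+m}(L_{n,m}g)\le\max\{\tfrac34,1-\tfrac\theta2\}\,N_n(g). \]

Since $\|L_n\|\le d^2$ and $L_nf_n=f_{n+1}$, iteration gives numbers $\alpha_n$ with $\|L_{0,n}g-\alpha_nf_n\|\le Ce^{-cn}\|g\|$ for all $n\ge1$.
Applying $L_n$ to this bound yields $|\alpha_{n+1}-\alpha_n|\,\|f_{n+1}\|\le Ce^{-cn}\|g\|$.
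As $\|f_{n+1}\|\ge c$ by tightness, $\alpha_n$ converges exponentially fast.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wave}}

For $n\ge1$, the function $F_n^t(x)$ is continuously differentiable in $(t,x)$, and $\partial_tF_n^t=L_{0,n}(H-G)$.
Lemma~\ref{lem:gap} gives $\alpha(t)$ with $\|\partial_tF_n^t-\alpha(t)f_n^t\|\le Ce^{-cn}$.
Evaluating at a point where $f_n^{t_0}\ge c$ shows that the oscillation of $\alpha$ at any $t_0$ is at most $Ce^{-cn}$ for every $n$.
So $\alpha$ is continuous.
With $a(t)=\int_0^t\alpha$, the derivative of $t\mapsto F_n^t(x-a(t))$ is at most $Ce^{-cn}$ in absolute value.
Thus for any CDFs $G,H$ there is $a\in\R$ such that
\begin{equation}\label{eq:merge}
\|\Psi^nH(\cdot-a)-\Psi^nG\|\le Ce^{-cn},
\end{equation}
with constants depending on $G$ and $H$.

Take $G=\1_{[0,\infty)}$ and $H=\Psi G$, and set $\gamma=-a/2$.
By \eqref{eq:merge}, the CDFs of $V_n-2\gamma n$ converge uniformly and exponentially fast to a CDF $F$, and $\Psi F=F(\cdot-2\gamma)$.
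The properties of $f$ follow from the results above, applied with $G=H=F$.

If $\mu$ is symmetric, then the reflection $\mathcal R$ of laws about $0$ conjugates $\Phi$ to $\Phi'$.
Hence $H=\mathcal R\Phi'F$ satisfies $\Psi H=H(\cdot+2\gamma)$, and \eqref{eq:merge} with $G=F$ forces $\gamma=0$.

For the moment bound, subtract $\gamma$ from every cookie, so that $V_n$ is tight.
Let $F_n$ be its CDF.
Since $\phi'(0)=\phi'(1)=0$, there is $R$ such that $\phi(F_n)\le F_n/2$ on $(-\infty,-R]$ and $1-\phi(F_n)\le(1-F_n)/2$ on $[R,\infty)$.
Coupling one round with and without cookies gives $\int|\Psi F_n-\phi(F_n)|\le(d+d^2)\E|X|$.
Therefore $\E(|V_{n+1}|-R)^+\le\frac12\E(|V_n|-R)^++C$, and the bound follows. \qed

\section{Almost-sure convergence}\label{sec:as}

Subtracting $\gamma$ from every cookie changes $V_n$ by $2\gamma n$ and preserves the optimal line.
\emph{From now on we assume that $\gamma=0$.}
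In particular, $\E|V_n(v)|\le C$ for all $n$ and $v$.

\subsection{Propagation of errors}

Let $u$ be a child of $v$.
We call $u$ \textbf{neutral} at $x$, in the $n$-round game, if $v$ is even and $X_u+V_n(u)\le x$, or if $v$ is odd and $X_u+V_n(u)>x$.
For $s\in[0,1]$ define
\[ p_i^s(x)=\begin{cases}\mu*\Phi'F(x)&i\text{ even},\\ 1-\mu*F(x+s)&i\text{ odd},\end{cases}
\qquad\qquad T_i^sg=d\,(p_i^s)^{d-1}\,\mu*g . \]
By Proposition~\ref{prop:wave}, if $|v|=i<2n$, then
\begin{equation}\label{eq:neutral}
|\P(u\text{ is neutral at }x)-p_i^0(x)|\le Ce^{-c(2n-i)}.
\end{equation}
We will use repeatedly that a probability $p\le p_i^s(x)+\eta$ satisfies $dp^{d-1}\le d\,p_i^s(x)^{d-1}+d^2\eta$.

The following lemma controls both the errors and the running time of the algorithm.

\begin{lemma}\label{lem:prop}
Let $s\in[0,1]$ and $i_0\le h$.
Let $g_{i_0},\dots,g_h$ be bounded non-negative measurable functions such that, for some numbers $\eta_i,\sigma_i\ge0$,
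\[ g_i\le T_i^sg_{i+1}+\eta_i\|g_{i+1}\|+\sigma_i,\qquad i_0\le i<h. \]
Then, with $\sigma_h:=\|g_h\|$,
\[ \|g_{i_0}\|\le C\sum_{j=i_0}^h\sigma_j\exp\Big(-cs(j-i_0)+C\sum_{i_0\le i<j}\eta_i\Big). \]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:damp}
\|T_i^s\cdots T_{j-1}^s\|\le Ce^{-cs(j-i)},\qquad i\le j.
\end{equation}
It suffices to bound the powers of $U_s:=T_0^sT_1^s$.
The operator $U_0$ is the derivative of $\Psi$ at $F$, so $U_0f=f$.
Also $U_sg\le U_0g$ for $g\ge0$.
Since $U_01$ is at most $d^2$ and tends to $0$ at $\pm\infty$, there is a compact interval $I$ with
\begin{equation}\label{eq:U1}
U_s1\le\tfrac12+d^2\1_I\le\tfrac12+Cf .
\end{equation}
The CDF $\mu*F$ has a continuous positive density.
So on every compact set, $(p_1^0)^{d-1}-(p_1^s)^{d-1}$ is at least a constant multiple of $s$.
As $p_0^0$ and $\mu*f$ are continuous and positive, it follows that $U_sf\le f-c_1s\1_I$ for some $c_1\in(0,1)$.
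With $\theta=c_1/d^2$, we obtain
\[ U_s(f+\theta s)\le f+\theta s/2\le(1-c_2s)(f+\theta s),\qquad c_2:=\frac{\theta}{2(\|f\|+1)}\le\frac14 . \]
Hence $\|U_s^rf\|\le C(1-c_2s)^r$.
By \eqref{eq:U1}, $\|U_s^{r+1}1\|\le\frac12\|U_s^r1\|+C(1-c_2s)^r$, which gives \eqref{eq:damp}.

The hypothesis and \eqref{eq:damp} imply, for every $i$,
\[ \|g_i\|\le C\sum_{j=i}^he^{-cs(j-i)}\sigma_j+C\sum_{j=i}^{h-1}e^{-cs(j+1-i)}\eta_j\|g_{j+1}\| . \]
Substitute this inequality into itself until no $g$ remains on the right.
The resulting coefficient of $\sigma_j$ in the bound for $\|g_{i_0}\|$ is at most $Ce^{-cs(j-i_0)}\prod_{i_0\le i<j}(1+C\eta_i)$.
\end{proof}

\subsection{The effect of the horizon}

\begin{prop}\label{prop:horizon}
Let $\ell\ge1$ and suppose that $2n,2n'\ge|v|+\ell$.
Then for all $x\in\R$ and $s\in[0,1]$,
\[ \P\big(V_n(v)>x+s,\ V_{n'}(v)\le x\big)\le\frac C\ell\,e^{-cs\ell}. \]
\end{prop}

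\begin{proof}
Let $g_i(x)$ be the probability in question when $|v|=i$.
If $v$ is even, the event implies that some child $u$ has $X_u+V_n(u)>x+s$, and that all children have $X_u+V_{n'}(u)\le x$.
If $v$ is odd, the words ``some'' and ``all'' are exchanged.
Hence, for a child $u$ of $v$,
\begin{equation}\label{eq:g}
g_i(x)\le d\,\mu*g_{i+1}(x)\cdot\begin{cases}\P(X_u+V_{n'}(u)\le x)^{d-1}&i\text{ even},\\ \P(X_u+V_n(u)>x+s)^{d-1}&i\text{ odd}.\end{cases}
\end{equation}
By \eqref{eq:neutral}, Lemma~\ref{lem:prop} applies with $\sigma_i=0$ for $i<h$ and $\sum\eta_i\le C$.

Let $\Delta(\ell,s)$ be the supremum of our probability over all admissible $x,v,n,n'$.
It is non-increasing in both arguments.
By the lemma and the bound on the density of $V_n(v)$,
\begin{equation}\label{eq:Delta}
\Delta(\ell+\ell',s)\le Ce^{-cs\ell}\Delta(\ell',0),\qquad \Delta(\ell,0)\le\Delta(\ell,s)+dMs .
\end{equation}
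Take $\ell'=\ell$ and $s=K/\ell$, where $K$ is a constant with $Ce^{-cK}\le\frac14$.
For $\ell\ge K$ we get $\Delta(2\ell,0)\le\frac14\Delta(\ell,0)+dMK/\ell$.
So $\ell\Delta(\ell,0)$ is bounded along powers of two, and hence for all $\ell$.
The first inequality in \eqref{eq:Delta}, applied to $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$, completes the proof.
\end{proof}

To pass from supremum bounds to integrals, we use the first two levels of the tree.
For $u\in N(\rho)$ and $u'\in N(u)$, let
\[ J_{n,n'}(x)=d^2\,\P(X_u+V_{n'}(u)\le x)\,\P(X_u+X_{u'}+V_n(u')>x). \]
The moment bound gives $\int J_{n,n'}\le C$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}, except for the lower bound]
Two applications of \eqref{eq:g} give $g_0\le\|g_2\|J_{n,n'}$, while $\int g_0=\E(V_n-V_{n'}-s)^+$.
Using Proposition~\ref{prop:horizon} for both orders of $n$ and $n'$, we obtain
\[ \E(|V_n-V_{n'}|-s)^+\le\frac Cn\,e^{-csn},\qquad n'\ge n\ge1,\quad s\in[0,1]. \]
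Taking $s=0$ shows that $V_n$ has an $L^1$ limit $V_\infty$, with $\E|V_n-V_\infty|\le C/n$.
The displayed bound then holds for $n'=\infty$.
It is summable in $n$ for every $s>0$, so the convergence is almost sure.
\end{proof}

The lower bound is a special case of Theorem~\ref{thm:lower}(ii).
Note that $V_\infty(v):=\lim_nV_n(v)$ exists for every $v$, satisfies \eqref{eq:rec}, and has CDF $F$ or $\Phi'F$ according to the parity of $v$.
These CDFs are continuous, so Proposition~\ref{prop:horizon} also holds when $n$ or $n'$ is infinite.

\subsection{The optimal line}

The optimal line is selected from exponentially many paths.
Nevertheless, it is unlikely to meet a rare configuration.

\begin{lemma}\label{lem:line}
Let $j<2n$.
Suppose that each vertex at height $j$ is declared \emph{bad} according to a fixed rule applied to the cookies below it, and is bad with probability $\beta$.
Then the optimal line passes through a bad vertex with probability at most $C\beta$.
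\end{lemma}

\begin{proof}
For $j\le2$ use a union bound.
Let $j\ge3$.
For $|v|=i<j$, let $g_i$ be the density of $V_n(v)$ restricted to the event that optimal play from $v$ passes through a bad vertex.
Optimal play moves from $v$ to $u$ exactly when all siblings of $u$ are neutral at $X_u+V_n(u)$.
Hence $\|g_{j-1}\|\le dM\beta$, and
\[ g_i(x)=d\,\P(u\text{ is neutral at }x)^{d-1}\,\mu*g_{i+1}(x),\qquad i<j-1. \]
By \eqref{eq:neutral} and Lemma~\ref{lem:prop}, $\|g_2\|\le C\beta$.
Thus $\int g_0\le\|g_2\|\int J_{n,n}\le C\beta$.
\end{proof}

\section{The algorithm}\label{sec:alg}

In this section we prove Theorems~\ref{thm:exact} and~\ref{thm:approx}.

\subsection{Reducing to a threshold test}

Let $n\le\infty$, $|v|\le2n$ and $x\in\R$, and let $k\ge0$ and $m\ge1$ be integers.
We will construct a deterministic procedure $\Test(v,x,n,k,m)$ that reads only cookies below $v$ and returns $0$ or $1$.
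It \textbf{fails} if it returns $1$ while $V_n(v)\le x-2^{-k}$, or returns $0$ while $V_n(v)>x+2^{-k}$.

\begin{prop}\label{prop:test}
The procedure can be chosen so that it fails with probability at most $2^{-k-m}$ and takes at most $C^{k+m}$ steps in expectation.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:approx} given Proposition~\ref{prop:test}]
We estimate $V_n(v)$ for an arbitrary vertex $v$.
Choose an integer $R\le C/\eps$ with $\P(|V_n(v)|\ge R-1)\le\eps/3$.
Let $k$ and $m$ be minimal with $2^{1-k}\le\eps$ and $3R2^{-m}\le\eps/3$.
Run $\Test(v,x,n,k,m)$ for each of the at most $3R2^k$ points $x\in2^{-k}\Z\cap[-R,R]$, and let $Z$ be the largest $x$ for which it returns $1$ (or $0$, if there is none).

With probability at least $1-2\eps/3$, no test fails and $|V_n(v)|<R-1$.
Then the test returns $1$ at $-R$ and $0$ at $R$, and $Z-2^{-k}<V_n(v)\le Z+2^{1-k}$.
The expected number of steps is at most $\eps^{-C}$.
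Halting after $3\eps^{-C-1}$ steps adds at most $\eps/3$ to the probability of error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} given Proposition~\ref{prop:test}]
Start at the root.
At a vertex $v$ with $|v|<2n$, compute the above estimate $Z(u)$ of $V_n(u)$ for each child $u$.
Move to the child that maximizes or minimizes $X_u+Z(u)$, according to the parity of $v$.
At height $2n$, output the path and the sum of its cookies.

Call $v$ bad if one of its $d$ estimates is off by more than $\eps$, or if two of the numbers $X_u+V_n(u)$ are within $2\eps$ of each other.
This has probability at most $C\eps$.
At a vertex that is not bad, the algorithm makes the optimal move.
By Lemma~\ref{lem:line}, the optimal line contains a bad vertex with probability at most $Cn\eps$.
Take $\eps=c\delta/n$.
\end{proof}

\subsection{Definition of the test}

The definition is by recursion on $k$.
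It involves two integers $A\ge2$ and $a\ge3$, which will be chosen large, in this order.
Until they are chosen, the constants $c,C$ do not depend on them.

Fix the arguments $(v,x,n,k,m)$ and set
\[ w=2^{-k},\qquad D=Am2^k,\qquad h=\min\Big\{2n,\ 2\Big\lfloor\frac{|v|+D}2\Big\rfloor\Big\},\qquad W=V_{h/2}. \]
The test looks only at the game that ends at height $h$, whose values are $W(\cdot)$.
The confidence required at height $i$ is
\[ m_i=m-\Big\lfloor\frac{(i-|v|)w}{2A}\Big\rfloor\ge\frac m2,\qquad |v|\le i\le h. \]

Let $u$ be a vertex of height $i<h$ in the subtree of $v$, let $b\in N(u)$, and let $y\in\R$.
For $0\le j<k$, to \textbf{screen} $b$ at stage $j$ with threshold $y$ is to run the two tests
\[ \Test\big(b,\ y-X_b\pm2^{-j},\ h/2,\ j,\ m_i+a(k-j)\big). \]
The \textbf{verdict} is $1$ if the test with the plus sign returns $1$.
It is $0$ if both tests return $0$.
Otherwise it is \emph{undecided}.

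The procedure $\Search(u,y)$ tries to compute $\1\{W(u)>y\}$, as follows.
\begin{enumerate}
\item If $|u|=h$, return $\1\{0>y\}$. Otherwise declare all children of $u$ \emph{open}.
\item For $j=0,\dots,k-1$, as long as at least two children are open at the start of the stage:
\begin{enumerate}[nosep]
\item Screen every open child at stage $j$ with threshold $y$.
\item Close each child whose verdict is $0$ or $1$, and label it with its verdict.
\item If $u$ is even and some label is $1$, return $1$. If $u$ is odd and some label is $0$, return $0$.
\end{enumerate}
\item Label each child $b$ that is still open with $\Search(b,y-X_b)$.
Return the maximum of the $d$ labels if $u$ is even, and their minimum if $u$ is odd.
\end{enumerate}
Finally, $\Test(v,x,n,k,m)$ returns $\Search(v,x)$.

In the analysis, we regard all verdicts on $b$, the output of $\Search(b,y-X_b)$, and the numbers of steps they take as defined whether or not they are actually computed.
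For fixed $y$ they are functions of the \textbf{data} of $b$, meaning $X_b$ and the cookies below $b$.
The data of different children are independent.

\subsection{The probability of failure}

We prove the bound $2^{-k-m}$ by induction on $k$, for all values of the other arguments at once.
Assume it for all $j<k$, which is no assumption when $k=0$.

\paragraph{False verdicts.}
Fix $u$ at height $i<h$, a threshold $y$ and a child $b$.
A verdict $0$ or $1$ is \textbf{false} if it differs from $\1\{X_b+W(b)>y\}$.
In that case one of its two tests has failed.
If the verdict is undecided and neither test has failed, then $|X_b+W(b)-y|\le2^{1-j}$.
Applying the induction hypothesis conditionally on $X_b$, we get
\begin{align}
\P(\text{the stage $j$ verdict on $b$ is false})&\le2^{1-j-m_i-a(k-j)},\label{eq:false}\\
\P(\text{the stage $j$ verdict on $b$ is undecided})&\le C2^{-j}.\label{eq:undecided}
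\end{align}
The child $b$ is screened at a stage $j\ge1$ only if the stage $j-1$ verdict on one of its \emph{siblings} is undecided.
Hence for all $0\le j<k$,
\begin{equation}\label{eq:screened}
\P\big(\Search(u,y)\text{ screens $b$ at stage }j\ \big|\ \text{the data of }b\big)\le C2^{-j}.
\end{equation}
By \eqref{eq:false} and \eqref{eq:screened}, the probability that $\Search(u,y)$ labels some child of $u$ with a false verdict is at most
\begin{equation}\label{eq:sigma}
C\sum_{j<k}4^{-j}2^{-m_i-a(k-j)}\le C2^{-a}w^22^{-m_i}=:\sigma_i .
\end{equation}

\paragraph{Errors of the search.}
For $|u|=i$ and $s\in[0,1]$, let
\[ e_i^s(y)=\P\big(\Search(u,y+s)=1,\ W(u)\le y\big),\qquad \bar e_i^s(y)=\P\big(\Search(u,y)=0,\ W(u)>y+s\big). \]
Both vanish when $i=h$.
We claim that for $i<h$,
\begin{equation}\label{eq:e}
e_i^s\le T_i^se_{i+1}^s+C\big(e^{-c(h-i)}+\|e_{i+1}^0\|\big)\|e_{i+1}^s\|+\sigma_i,
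\end{equation}
and that the same holds with $\bar e_i^s,\bar e_{i+1}^s,\bar e_{i+1}^0$ in place of $e_i^s,e_{i+1}^s,e_{i+1}^0$.

Suppose that $\Search(u,y+s)=1$ and $W(u)\le y$, and that no child is labelled with a false verdict.
If $u$ is even, then some child has label $1$ and all children have $X_b+W(b)\le y$.
If $u$ is odd, then all children have label $1$ and some child has $X_b+W(b)\le y$.
In both cases some child $b$ has both properties.
Its label cannot be a verdict, so
\[ \Search(b,y+s-X_b)=1\qquad\text{and}\qquad W(b)\le y-X_b . \]
For a given $b$, this has probability $\mu*e_{i+1}^s(y)$.

Now let $b'$ be a sibling of $b$.
If $u$ is even, then $X_{b'}+W(b')\le y$.
If $u$ is odd, then either $X_{b'}+W(b')>y+s$, or else $\Search(b',y+s-X_{b'})=1$ while $W(b')\le y+s-X_{b'}$.
In both cases, by \eqref{eq:neutral}, the data of $b'$ lie in an event of probability at most
\[ p_i^s(y)+Ce^{-c(h-i)}+\|e_{i+1}^0\|. \]
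Independence, a union bound over $b$, and \eqref{eq:sigma} give \eqref{eq:e}.

For $\bar e$, the same reasoning yields a child with label $0$ and $X_b+W(b)>y+s$, which contributes $\mu*\bar e_{i+1}^s(y)$.
If $u$ is odd, each sibling has $X_{b'}+W(b')>y+s$.
If $u$ is even, each sibling has label $0$, so either $X_{b'}+W(b')\le y$ or it makes an error counted by $\bar e_{i+1}^0$.
This proves the claim.

\paragraph{Errors without a margin.}
We show by downward induction on $i$ that $\|e_i^0\|\le1/D$.
Suppose that this holds at all greater heights.
Since $h-|v|\le D$, the coefficients $\eta$ in \eqref{eq:e} at heights $i,\dots,h-1$ have sum at most $C$.
Lemma~\ref{lem:prop} with $s=0$ gives
\[ \|e_i^0\|\le CD\,2^{-a}w^22^{-m/2}=\frac{C2^{-a}A^2m^22^{-m/2}}D . \]
This is at most $1/D$ for all $m\ge1$, provided that $a$ is large in terms of $A$.
The same holds for $\bar e_i^0$.

\paragraph{Errors with a margin.}
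We can now apply Lemma~\ref{lem:prop} to \eqref{eq:e} with $s=w/2$, again with $\sum\eta_i\le C$:
\begin{equation}\label{eq:margin}
\|e_{|v|}^{w/2}\|\le C2^{-a}w^22^{-m}\sum_{\ell\ge0}e^{-cw\ell}\,2^{w\ell/(2A)}\le C2^{-a}w2^{-m}\le\tfrac14w2^{-m}.
\end{equation}
The second inequality holds when $A$ is large, and the third when $a$ is large.
The same holds for $\bar e_{|v|}^{w/2}$.

If the test fails, then one of the following four events occurs:
\begin{gather*}
\{\Search(v,x)=1,\ W(v)\le x-\tfrac w2\},\qquad\{\Search(v,x)=0,\ W(v)>x+\tfrac w2\},\\
\{W(v)>x-\tfrac w2,\ V_n(v)\le x-w\},\qquad\{V_n(v)>x+w,\ W(v)\le x+\tfrac w2\}.
\end{gather*}
The first two are bounded by \eqref{eq:margin}.
The last two are empty if $h=2n$.
Otherwise $h-|v|\ge D/2$, and by Proposition~\ref{prop:horizon} each has probability at most
\[ \frac CD\,e^{-cwD}=\frac{Cw}{Am}\,e^{-cAm}\le\tfrac14w2^{-m} \]
when $A$ is large.
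So the test fails with probability at most $w2^{-m}$.
None of the conditions on $A$ and $a$ involves the arguments of the test.
We fix $A$, and then $a$, to satisfy them, and the induction is complete.

\subsection{The running time}

Let $\tau(k,m)$ be the supremum over $v,x,n$ of the expected number of steps of $\Test(v,x,n,k,m)$.
Fix these arguments, and let $t_i(y)$ be the expected number of steps of $\Search(u,y)$ for $|u|=i$.
By \eqref{eq:screened}, the expected number of steps spent outside the recursive calls to $\Search$ is at most
\[ \omega_i:=C+C\sum_{j<k}2^{-j}\,\tau\big(j,m_i+a(k-j)\big). \]

Suppose that $k\ge1$ and that $\Search(u,y)$ calls $\Search$ on a child $b$.
Then each sibling of $b$ was either closed with a verdict asserting that it is neutral at $y$, or is still open.
In the second case two children stayed open throughout, so all $k$ stages were run.
Thus each sibling is neutral at $y$, or has a false verdict, or has an undecided verdict at stage $k-1$.
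This event depends only on the data of that sibling.
By \eqref{eq:neutral}, \eqref{eq:false} and \eqref{eq:undecided}, its probability is at most
\[ p_i^0(y)+Ce^{-c(h-i)}+Cw . \]
When $k=0$ we have $w=1$, and the sure event obeys the same bound.
By independence,
\[ t_i\le T_i^0t_{i+1}+C\big(e^{-c(h-i)}+w\big)\|t_{i+1}\|+\omega_i . \]
Lemma~\ref{lem:prop} gives $\|t_{|v|}\|\le C\sum_{i=|v|}^he^{Cw(i-|v|)}\omega_i$.

Group the heights according to $r=m-m_i$.
Each group has at most $2A2^k$ heights, and on it $e^{Cw(i-|v|)}\le\Lambda^{r+1}$, where $\Lambda=e^{2CA}$.
Therefore
\begin{equation}\label{eq:tau}
\tau(k,m)\le CA\Lambda\sum_{r=0}^{\lfloor m/2\rfloor}\Lambda^r\Big(2^k+\sum_{j<k}2^{k-j}\,\tau\big(j,m-r+a(k-j)\big)\Big).
\end{equation}
Let $B=2\Lambda$.
We show by induction on $k$ that $\tau(k,m)\le\Gamma^{k+1}B^m$ for a large constant $\Gamma$.
We have $\sum_{r\le m/2}\Lambda^r\le B^m$ and $\sum_r(\Lambda/B)^r\le2$.
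So \eqref{eq:tau} and the induction hypothesis give
\[ \tau(k,m)\le\Gamma^{k+1}B^m\cdot CA\Lambda\Big(\frac1\Gamma+2\sum_{q\ge1}\Big(\frac{2B^a}\Gamma\Big)^q\Big). \]
The factor after $\Gamma^{k+1}B^m$ is at most $1$ when $\Gamma$ is large.
This proves Proposition~\ref{prop:test}. \qed

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $r=\lfloor cn\rfloor<n$.
Condition on everything the algorithm has seen when it stops.
The unread cookies are still i.i.d.\ with law $\mu$, and $V_n$ must be almost surely constant under this conditional law.

Suppose that fewer than $d^r$ cookies were read.
Call a vertex at height $2r$ \emph{fresh} if no cookie below it was read.
Any strategy of either player is compatible with $d^r$ vertices at height $2r$, and one of these is fresh.
So neither player can avoid the fresh vertices.
Since finite games are determined, each player can force the token to a fresh vertex.

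Choose $\beta$ that bounds the absolute values of the cookies read and has $\P(|X|\le\beta)>0$.
Choose $a<b$ with $\P(X\le a)>0$ and $\P(X\ge b)>0$.
With positive conditional probability, all cookies in the first $2r$ levels lie in $[-\beta,\beta]$, and all cookies below fresh vertices, down to height $2n$, are at most $a$.
Then $V_n\le2r\beta+2(n-r)a$.
Likewise $V_n\ge-2r\beta+2(n-r)b$ with positive conditional probability.

This is a contradiction if $(n-r)(b-a)>2r\beta$.
If $\mu$ has bounded support, take $a,b,\beta$ depending only on $\mu$, and take $c$ small.
Otherwise $b-a$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Independently for each vertex at height $2n$, with probability $\theta$, resample all cookies below it.
Let $V'_\infty(\cdot)$ be the resulting values.
For $|v|=i\le2n$, let $g_i(x)=\P(V_\infty(v)\le x<V'_\infty(v))$.
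Then $g_{2n}=\theta F(1-F)$, and \eqref{eq:rec} gives the identity
\[ g_i=(p_i^0)^d-(p_i^0-\mu*g_{i+1})^d,\qquad\text{where }0\le\mu*g_{i+1}\le p_i^0 . \]
Hence $T_i^0g_{i+1}-d^2\|g_{i+1}\|^2\le g_i\le T_i^0g_{i+1}$.
By \eqref{eq:damp}, the upper bound gives $\|g_i\|\le C\theta$, and then the lower bound gives
\[ g_0\ge\theta\,U_0^n\big(F(1-F)\big)-Cn\theta^2 . \]

For every $\eta>0$ there is $K$ with $f\le KF(1-F)+\eta$.
Applying $U_0^n$ yields $f\le KU_0^n(F(1-F))+C\eta$.
Taking $\eta$ small, we find that $U_0^n(F(1-F))\ge c$ on $[0,1]$.
With $\theta$ a small multiple of $1/n$, we get $g_0\ge c/n$ on $[0,1]$.
Since $(Z,V_\infty)$ and $(Z,V'_\infty)$ have the same law,
\[ \frac cn\le\int_0^1g_0\le\E\min\{|V'_\infty-V_\infty|,1\}\le2\,\E\min\{|Z-V_\infty|,1\}. \qedhere \]
\end{proof}

\section{Discussion and open problems}

\paragraph{The exponent.}
The exponents given by our proof are large, and we have not tried to reduce them.

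\begin{problem}
Find the best exponent in Theorem~\ref{thm:approx}. Does it depend on $d$ and $\mu$?
\end{problem}

\paragraph{Arbitrary opponents.}
Theorem~\ref{thm:exact} finds the optimal moves along the optimal line.
An opponent who deviates could steer the token towards one of the rare positions where the search errs, and our failure probability is too large for a union bound over all positions.

\begin{problem}
Is there a strategy, computable in time polynomial in $n$, which with high probability secures $V_n-1$ against every opponent?
\end{problem}

\paragraph{Cookies with atoms.}
Our theorems do not cover the $\pm1$ cookies of \cite{ARS}.
For those cookies and $d\ge15$, the estimates of \cite[Section 4]{ARS} show that the value stabilizes exponentially fast, in contrast with Theorem~\ref{thm:conv}.
We used the density of $\mu$ to produce the positive eigenfunction $f$, and for a general lattice law we have no substitute for it.

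\begin{problem}
Can $V_n$ be computed in polynomial time, with high probability, for every finitely supported cookie law?
\end{problem}

\end{document}
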